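\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Cr}[Te]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\mo}{\mathfrak{s}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\me}{\mathfrak{e}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HK}{\operatorname{HK}}

\title[Duality in the Koszul calculus of preprojective algebras]{A short proof of duality in the Koszul calculus of preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S37, 16E40, 16G20}

\begin{document}

\begin{abstract}
Berger and Taillefer proved that, for every connected graph other than $\mathrm{A}_1$ and $\mathrm{A}_2$, the Koszul bimodule complex of the preprojective algebra has length $2$, and that Koszul cohomology and homology, ordinary or higher, are isomorphic as bimodules in complementary degrees. We give a short proof of the whole theorem which uses only the definitions. The length is read off from the paths occurring in the preprojective relation. The duality is obtained by cutting this relation into three factors and moving the first factor to the end.
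\end{abstract}

\maketitle

\section{Introduction}

The preprojective algebra $A$ of a graph is the quotient of the path algebra of the double quiver by a single quadratic element
\[
\omega=\sum_a \varepsilon(a)\,aa^*.
\]
For most Dynkin graphs $A$ is not Koszul, so that its Koszul bimodule complex $K(A)$ is not a resolution. This complex nevertheless defines homology and cohomology spaces, with cup and cap products. They form the Koszul calculus of Berger, Lambre and Solotar~\cite{bls}, which was extended to quivers in~\cite{bt}. The present note concerns the duality between these spaces. The closest earlier results are the following.

1) A three-term complex of $A$-bimodules built from the vertices, the arrows and the relations is known to be self-dual. This goes back to Crawley-Boevey~\cite[Lemma 1]{cb}, and an explicit isomorphism is written in~\cite[Proposition 2.5]{ck}. Bocklandt, Schedler and Wemyss~\cite[Lemma 6.4]{bsw} proved self-duality for the complex attached to any superpotential, that is, to an element invariant under signed cyclic permutation. These statements do not involve cup or cap products.

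2) For bipartite simple graphs with at least three vertices, the quadratic dual of $A$ is the zigzag algebra, which vanishes in degree $3$; see~\cite{hk,bbk} and~\cite[Lemma 2.5]{et}. For such graphs, this is a dual form of the fact that $K(A)$ has length $2$.

3) Berger and Taillefer~\cite[Theorem 1.1]{bt} treated all graphs, together with the products and the higher calculus, in the theorem stated below. Berger and Maillard~\cite{bm} later followed the same strategy for polynomial algebras.

\begin{Te}[Berger and Taillefer] \label{main}
Let $\Delta$ be a finite connected graph, possibly with loops and multiple edges, and suppose that $\Delta$ is neither $\mathrm{A}_1$ nor $\mathrm{A}_2$. Denote by $A$ its preprojective algebra over an arbitrary field. For every $A$-bimodule $M$, the following hold.
\begin{enumerate}[\itshape(i)]
\item $K(A)$ has length $2$, so that $\HK^p(A,M)$ and $\HK_p(A,M)$ vanish for $p>2$.
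\item $\HK^{\bullet}(A,M)\cong \HK_{2-\bullet}(A,M)$ as graded $\HK^{\bullet}(A)$-bimodules.
\item $\HK^{\bullet}_{hi}(A,M)\cong \HK^{hi}_{2-\bullet}(A,M)$ as graded $\HK^{\bullet}_{hi}(A)$-bimodules.
\end{enumerate}
\end{Te}

Our aim is to give a simpler proof of this theorem. In~\cite[Theorem 4.2]{bt}, part \textit{(i)} is obtained by separating starred from unstarred arrows, which produces six identities in the path algebra and two cases. We only ask when a path can have both of the shapes $abb^*$ and $cc^*d$. This can be viewed as a transposed form of the usual argument for zigzag algebras, but it needs no quadratic dual and no assumption on loops or multiple edges.

In~\cite[Theorem 4.4]{bt}, parts \textit{(ii)} and \textit{(iii)} are obtained by comparing the left and right cap products with $1\ot\omega$ in each degree, applying the associativity relations of Koszul calculus, expressing the two differentials as cup and cap brackets by the fundamental formulas, and checking an inverse map in each degree. We keep the duality map of~\cite{bt}, but none of these steps is needed. The map visibly matches direct summands, as in~\cite{ck}. Its compatibility with the three products and with the differentials comes from the one identity
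\[
\omega=\sum uvw=(-1)^p\sum vwu,
\]
in which $p$ is the length of $u$. This identity is the superpotential property of~\cite{bsw}, and its case $p=1$ is also used in~\cite{bt}. Our contribution is to derive the theorem from it directly.

Section~\ref{defs} contains the definitions needed to read the theorem. The proof occupies Subsections~\ref{length} and~\ref{duality} and quotes no earlier result. In Subsection~\ref{cy}, we recover the $2$-Calabi-Yau property of $K(A)$.

\section{Koszul calculus of a preprojective algebra} \label{defs}

\subsection{Setup}

Fix a field $\ff$ and a graph $\Delta$ as in Theorem~\ref{main}. Choose an orientation $Q$ of $\Delta$. The double quiver $\Qb$ has an additional arrow $a^*$ opposite to each arrow $a$ of $Q$. We put $a^{**}=a$, $\varepsilon(a)=1$ and $\varepsilon(a^*)=-1$ for $a\in Q_1$. Thus $a^*\neq a$ and $\varepsilon(a^*)=-\varepsilon(a)$ for every arrow of $\Qb$, even for a loop.

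Let $k=\bigoplus_{i\in Q_0}\ff e_i$ and $V=\ff\Qb_1$, so that the path algebra $\ff\Qb$ is the tensor algebra $T_k(V)$. An arrow $a$ with source $\mo(a)$ and target $\mt(a)$ satisfies $a=e_{\mt(a)}ae_{\mo(a)}$. Set
\[
\omega=\sum_{a\in\Qb_1}\varepsilon(a)\,aa^*,\qquad
\sigma_i=e_i\omega=\omega e_i,\qquad
R=k\omega=\omega k,\qquad
A=\ff\Qb/(R).
\]
Every vertex of $\Delta$ lies on an edge, so the $\sigma_i$ are non-zero and form a basis of $R$. Inside $\ff\Qb$, define
\[
W_0=k,\qquad W_1=V,\qquad W_p=\bigcap_{i+2+j=p}V^iRV^j\quad(p\geqslant2).
\]

We have $W_{p+q}\subseteq W_pW_q\cong W_p\ot_kW_q$. An element of $W_{p+q}$ is therefore a sum of products $uv$ with $u\in W_p$ and $v\in W_q$. As in~\cite{bls}, we omit the summation sign and write it $uv$, and likewise for three factors. The expressions that we evaluate on such a factorisation are multilinear and $k$-balanced in consecutive factors. Their values do not depend on the factorisation chosen.

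\subsection{Koszul chains and cochains}

The Koszul bimodule complex has terms $K(A)_p=A\ot_kW_p\ot_kA$. If $xw=w'y$ are two factorisations of an element of $W_p$, with $x,y\in V$, its differential is
\[
d(\alpha\ot xw\ot\beta)=\alpha x\ot w\ot\beta+(-1)^p\alpha\ot w'\ot y\beta .
\]
Let $M$ be an $A$-bimodule; as usual, $\ff$ acts centrally. The complexes $\Hom_{A^e}(K(A),M)$ and $M\ot_{A^e}K(A)$ have terms
\[
C^p(M)=\Hom_{k^e}(W_p,M),\qquad C_p(M)=M\ot_{k^e}W_p,
\]
which are zero for $p<0$. In $C_p(M)$, we have $\lambda m\mu\ot w=m\ot\mu w\lambda$ for $\lambda,\mu\in k$. For $f\in C^p(M)$ and $m\in M$, and with $x,y\in V$, the differentials are
\begin{align}
b_K(f)(ux)&=f(u)x-(-1)^p\,yf(u') &&\text{for } ux=yu'\in W_{p+1},\label{cob}\\
b^K(m\ot xw)&=mx\ot w+(-1)^p\,ym\ot w' &&\text{for } xw=w'y\in W_p.\label{bd}
\end{align}
The homology spaces of these complexes are $\HK^\bullet(A,M)$ and $\HK_\bullet(A,M)$. When $M=A$, it is dropped from the notation.

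\subsection{Products and higher calculus}

Let $N$ be a second bimodule, and abbreviate $m\ot_An$ to $mn$ for $m\in M$ and $n\in N$. For $f\in C^p(M)$ and $g\in C^q(N)$, and for factorisations with $u\in W_p$, $v\in W_q$ and $w\in W_r$, the Koszul cup and cap products are defined by
\begin{align}
(f\smile g)(uv)&=(-1)^{pq}\,f(u)g(v),\label{cup}\\
(m\ot vw)\frown g&=(-1)^{q(q+r)}\,mg(v)\ot w,\label{rcap}\\
f\frown(n\ot wu)&=(-1)^{pr}\,f(u)n\ot w.\label{lcap}
\end{align}
They have coefficients in $M\ot_AN$. On classes, they give the algebra $\HK^\bullet(A)$ and the bimodule structures of Theorem~\ref{main}\textit{(ii)}.

The inclusion $\me:V\to A$ is a $1$-cocycle with $\me\smile\me=0$. Left multiplication by its class gives differentials $\overline{\me}\smile-$ on $\HK^\bullet(A,M)$ and $\overline{\me}\frown-$ on $\HK_\bullet(A,M)$. Their homology spaces are $\HK^\bullet_{hi}(A,M)$ and $\HK_\bullet^{hi}(A,M)$. The products in Theorem~\ref{main}\textit{(iii)} are computed on representatives. All these definitions, signs included, are those of~\cite[Section 2]{bt}.

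\section{Poincar\'e Van den Bergh duality}

\subsection{The length of $K(A)$} \label{length}

\begin{Po} \label{w3}
We have $W_p=0$ for all $p\geqslant3$.
\end{Po}

\begin{proof}
Since $W_p\subseteq W_3V^{p-3}$, it suffices to consider $W_3=V\omega\cap\omega V$. Suppose that $x\omega=\omega y\neq0$ with $x,y\in V$. No cancellation takes place on either side, so the following two lists of paths coincide:
\[
abb^*\quad\bigl(a\text{ occurs in }x,\ \mt(b)=\mo(a)\bigr),\qquad\quad
cc^*d\quad\bigl(d\text{ occurs in }y,\ \mt(c)=\mt(d)\bigr).
\]
Fix an arrow $a$ occurring in $x$. Each $abb^*$ belongs to the second list, so $a^*$ is the only arrow $b$ ending at $\mo(a)$. The path $aa^*a$ shows that $a$ occurs in $y$. Then each $cc^*a$ belongs to the first list, so $a$ is the only arrow $c$ ending at $\mt(a)$. As $a\neq a^*$, the edge underlying $a$ has two distinct ends, and neither of them lies on another edge. By connectedness $\Delta=\mathrm{A}_2$, which is excluded.
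\end{proof}

\subsection{The duality isomorphism} \label{duality}

The spaces $W_0$, $W_1$, $W_2$ have bases $B_0=\{e_i\}$, $B_1=\Qb_1$, $B_2=\{\sigma_i\}$. Put
\[
\widehat{e_i}=\sigma_i,\qquad \widehat{a}=\varepsilon(a)a^*,\qquad \widehat{\sigma_i}=e_i.
\]
Up to signs, $u\mapsto\widehat u$ is a bijection from $B_p$ to $B_{2-p}$ which exchanges source and target. Moreover,
\[
\omega=\sum_{u\in B_p}u\,\widehat u=(-1)^p\sum_{u\in B_p}\widehat u\,u\qquad(p=0,1,2).
\]
Indeed, both sums equal $\sum_i\sigma_i$ when $p$ is even, and for $p=1$ it suffices to substitute $a^*$ for $a$. Whenever $p+q+r=2$, we may factorise each $\widehat u$ further and obtain
\begin{equation} \label{rot}
\omega=uvw=(-1)^p\,vwu,\qquad u\in W_p,\ v\in W_q,\ w\in W_r .
\end{equation}

Define $\theta=\theta_M:C^p(M)\to C_{2-p}(M)$ by
\[
\theta(f)=\sum_{u\in B_p}f(u)\ot\widehat u
\]
for $p\leqslant2$, and by $\theta=0$ for $p>2$. In other words, $\theta(f)$ is obtained by applying $f$ to the first factor in any factorisation of $\omega$ in $W_pW_{2-p}$. By~\eqref{rcap}, this is the map $(1\ot\omega)\frown f$ of~\cite[Proposition 1.2]{bt}.

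\begin{Po} \label{iso}
The map $\theta:C^\bullet(M)\to C_{2-\bullet}(M)$ is an isomorphism of complexes. For all $f\in C^p(M)$ and $g\in C^q(N)$, it satisfies
\begin{equation} \label{lin}
\theta(f\smile g)=\theta(f)\frown g=f\frown\theta(g).
\end{equation}
\end{Po}

\begin{proof}
By Proposition~\ref{w3}, $C^p(M)$ and $C_{2-p}(M)$ are both zero unless $0\leqslant p\leqslant2$.

\emph{Bijectivity.} Let $u\in B_p$ lie in $e_jW_pe_i$, so that $\widehat u\in e_iW_{2-p}e_j$. The maps
\[
\Hom_{k^e}(\ff u,M)\xrightarrow{\ f\mapsto f(u)\ }e_jMe_i\xrightarrow{\ m\mapsto m\ot\widehat u\ }M\ot_{k^e}\ff\widehat u
\]
are bijective, and $\theta$ is the direct sum of their composites.

\emph{Products.} If $p+q>2$, the three terms of~\eqref{lin} are zero. Otherwise, \eqref{rot} gives $\theta(f)=f(u)\ot vw$ and $\theta(g)=(-1)^pg(v)\ot wu$. Definitions \eqref{cup}--\eqref{lcap} then read
\begin{align*}
\theta(f\smile g)&=(-1)^{pq}\,f(u)g(v)\ot w,\\
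\theta(f)\frown g&=(-1)^{q(q+r)}\,f(u)g(v)\ot w,\\
f\frown\theta(g)&=(-1)^{p(1+r)}\,f(u)g(v)\ot w.
\end{align*}
The three signs agree because $r\equiv p+q\pmod 2$.

\emph{Differentials.} Only $p=0$ and $p=1$ need to be considered. Apply~\eqref{rot} with the lengths $(p,1,1-p)$ and with the lengths $(1,p,1-p)$, to get
\[
\omega=uxw=yu'w'=-u'w'y,\qquad x,y\in V,\quad u,u'\in W_p .
\]
Thus $\theta(f)=f(u)\ot xw=-f(u')\ot w'y$, and \eqref{bd} and \eqref{cob} give
\[
b^K\theta(f)=f(u)x\ot w-(-1)^p\,yf(u')\ot w'=\theta(b_Kf).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part \textit{(i)} follows from Proposition~\ref{w3} and from $W_2=R\neq0$. By Proposition~\ref{iso}, $\theta$ induces a bijection $H(\theta):\HK^\bullet(A,M)\to\HK_{2-\bullet}(A,M)$. Taking $g$, respectively $f$, with coefficients in $A$ in~\eqref{lin} shows that $H(\theta)$ is right, respectively left, $\HK^\bullet(A)$-linear. This is \textit{(ii)}. In particular, $H(\theta)$ transforms $\overline{\me}\smile-$ into $\overline{\me}\frown-$, so it induces a bijection between the higher spaces. This bijection respects the actions, since they are computed on representatives, and \textit{(iii)} follows.
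\end{proof}

\subsection{The $2$-Calabi-Yau property of $K(A)$} \label{cy}

We end with the consequence that motivates the Koszul complex Calabi-Yau algebras of~\cite{bt}. The deduction is the one made there. Here $A^e=A\ot_{\ff}A$ is a coefficient bimodule for the outer action, and its inner action makes the chain and cochain spaces into $A$-bimodules.

\begin{Cr}
The complexes of $A$-bimodules $C^\bullet(A^e)$ and $K(A)_{2-\bullet}$ are isomorphic. Hence $\HK^p(A,A^e)\cong H_{2-p}(K(A))$ as $A$-bimodules for every $p$.
\end{Cr}

\begin{proof}
By its definition, $\theta_M$ is natural in $M$. The inner multiplications are endomorphisms of the outer bimodule $A^e$, so $\theta_{A^e}$ commutes with them. Finally, $(\alpha\ot\beta)\ot w\mapsto\beta\ot w\ot\alpha$ is an isomorphism of $A$-bimodules from $C_p(A^e)$ to $K(A)_p$, and by~\eqref{bd} it transforms $b^K$ into $d$.
\end{proof}

The sequence $K(A)_2\to K(A)_1\to K(A)_0\to A\to0$ is known to be exact, see for instance~\cite[Proposition 2.4]{ck}. The corollary therefore gives $\HK^2(A,A^e)\cong A$ and $\HK^1(A,A^e)=0$, and it shows that $\HK^0(A,A^e)$ vanishes exactly when $A$ is Koszul.

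\end{document}
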